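\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\one}{\mathbf{1}}
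\newcommand{\tF}{\widetilde F}
\newcommand{\eps}{\varepsilon}

\title{Minimal output entropy for the Cartan channels\\
of a compact Lie group at large weight,\\
and a Wehrl inequality on every flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cartan channel $\Lambda_{\lambda,\alpha}$ maps states of an irreducible representation $V_\lambda$ of a compact Lie group to states of $V_{\lambda+\alpha}$. For $SU(2)$ it is the channel of Lieb and Solovej. In higher rank their majorization theorem can fail, and the minimal output entropy has been known only for special weights of $SU(d)$. We prove that, for every compact simple group and every $\lambda$, coherent states are the only minimizers of the output entropy as soon as the nonzero Dynkin labels of $\alpha$ are large. More generally, optimality of coherent states passes from a Levi subgroup to the whole group when the remaining labels are large. In rank two this leaves at most finitely many $\alpha$ for each $\lambda$. The classical capacities of these channels follow. The main ingredient is a sharp Wehrl inequality, with a remainder term, for the vector-valued coherent-state transform on an arbitrary partial flag manifold. It strengthens the recent Wehrl inequality of Zhang.
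\end{abstract}

\section{Introduction}\label{sec:intro}

The Wehrl entropy of a quantum state is the classical entropy of its Husimi function~\cite{Wehrl}. That coherent states make it smallest was shown by Lieb~\cite{Lieb78} for the Heisenberg group, and by Lieb and Solovej~\cite{LS14} for $SU(2)$. The second proof establishes more than the classical statement. It determines the minimal output entropy of a family of finite-dimensional quantum channels, of which the Husimi function is only a limit.

These channels exist for every compact connected Lie group. Given dominant weights $\lambda$ and $\alpha$, let $P_{\lambda+\alpha}$ project $V_\lambda\otimes V_\alpha$ onto its highest component. The \emph{Cartan channel} is
\begin{equation}\label{eq:cartan}
\Lambda_{\lambda,\alpha}(\sigma):=\frac{\dim V_\lambda}{\dim V_{\lambda+\alpha}}\,P_{\lambda+\alpha}(\sigma\otimes\one)P_{\lambda+\alpha}.
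\end{equation}
The quantum form of Wehrl's problem asks whether
\begin{equation}\label{eq:question}
S\big(\Lambda_{\lambda,\alpha}(\sigma)\big)\ \geq\ S\big(\Lambda_{\lambda,\alpha}(\sigma_0)\big)
\end{equation}
for every density matrix $\sigma$, where $S$ is the von Neumann entropy and $\sigma_0$ is a coherent state.

The classical problem is solved. Sugita~\cite{Sugita} treated the integer moments of the Husimi function, and Zhang~\cite{Zhang} the entropy and all moments of order $p>1$, for all compact connected semisimple groups. Remainder terms were obtained for the Heisenberg group and for symmetric representations of $SU(d)$ in~\cite{FNT,NRT,GFOC}. Much less is known about \eqref{eq:question}. It holds for $SU(2)$~\cite{LS14}, for $SU(d)$ when $\lambda$ and $\alpha$ are both single rows~\cite{LS16}, and, by work of Reuvers~\cite{Reuvers}, for $SU(d)$ when $V_\alpha$ is $\C^d$ or its dual. All three proofs show that the coherent-state output majorizes every other output, and Aschieri~\cite[\S2.4]{Aschieri} asked whether this is always so. It is not: Reuvers gives counterexamples for $d=3$ and $d=4$, while observing that \eqref{eq:question} seems to survive in them~\cite[Rem.~2.4]{Reuvers}. A general approach to \eqref{eq:question} therefore has to do without majorization. We know of no earlier nontrivial case outside type $A$.

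\medskip
We prove \eqref{eq:question} for every compact simple group and every $\lambda$, provided that each Dynkin label of $\alpha$ is either zero or larger than a threshold depending on $\lambda$ (Theorem~\ref{thm:main}). The inequality is exact, with no error term, and coherent states are the only minimizers. This is a special case of an induction principle (Theorem~\ref{thm:levi}). Fix the labels of $\alpha$ on a proper subdiagram of the Dynkin diagram. If \eqref{eq:question} holds for the corresponding Levi subgroup, then it holds for the whole group once the other labels are large. Each of the three known cases can be inserted into this principle. In particular, for $SU(3)$, $Sp(4)$ and $G_2$ and any given $\lambda$, inequality \eqref{eq:question} holds for all but finitely many $\alpha$ (Corollary~\ref{cor:finite}).

We do not prove \eqref{eq:question} for all $\alpha$, and our thresholds are not explicit.

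\medskip
The second subject of the paper is a new classical inequality. If some labels of $\alpha$ vanish, the output entropy of a pure state depends only on the average of its Husimi function over the fibres of a projection from the full flag manifold to a partial one. This average is the squared norm of a section of a vector bundle, in general of rank larger than one, and the scalar Wehrl inequality gives no sharp bound on its entropy. Theorem~\ref{thm:wehrl} shows that coherent states minimize this entropy, for every group, every representation and every flag manifold. It also gives a quadratic remainder and the sharp bounds on all moments of order $p>1$.

\medskip
For the classical inequality we add up the second variations at an extremizer over a basis of the Lie algebra. Such averaging is an old device, see for instance~\cite{LawsonSimons}. We claim no novelty for its use in the scalar case, where the inequality is Zhang's. In the vector-valued case the sum compares the moment map of the state with the moment maps of its values in the fibres, and it has no obvious sign. We find the sign by choosing frames in which evaluation in a fibre is triangular, and so can only raise weights. To return to finite $\alpha$, a limit is not enough, since the inequality degenerates near the coherent states. We use instead the convexity of relative entropy, which bounds the quantum correction by a quadratic form. This form tends to zero, and the classical remainder absorbs it.

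\section{Main results}\label{sec:main}

\subsection{Notation}\label{sec:notation}

Let $G$ be a compact, simple, simply connected Lie group of rank $r$, with complexified Lie algebra $\g$ and Haar probability measure $dg$. The unitary groups are covered by restricting to $SU(d)$. Elements of $i\operatorname{Lie}(G)$ are called Hermitian. We fix an invariant symmetric bilinear form $(\cdot,\cdot)$ on $\g$ that is positive definite on them, with norm $|\cdot|$ and orthonormal Hermitian basis $(X_i)$.

Fix a maximal torus $T$ and positive roots, and let $\h=i\operatorname{Lie}(T)$. We regard weights as elements of $\h$, so that $Y\in\h$ acts on a vector of weight $\theta$ by $(Y,\theta)$. The root vectors satisfy $E_{-\gamma}=E_\gamma^\dagger$ and $(E_\gamma,E_{-\gamma})=1$. Half the sum of the positive roots is $\varrho$, the fundamental weights are $\omega_1,\dots,\omega_r$, and the \emph{labels} of $\alpha=\sum_i\alpha_i\omega_i$ are the $\alpha_i$.

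The irreducible representation $V_\lambda$ has dimension $d_\lambda$ and unit highest weight vector $v_\lambda$. Inner products are linear in the second argument. The \emph{coherent states} are the vectors $gv_\lambda$, up to phase, and their projections. Throughout, $\lambda\neq0$ is fixed, and
\[
v:=v_\lambda,\qquad \sigma_0:=\pr{v},\qquad \dist(\psi)^2:=1-\max_{g\in G}|\ip{gv}{\psi}|^2
\]
for unit vectors $\psi\in V_\lambda$. We write $\Lambda(\psi)$ for $\Lambda(\pr\psi)$, and similarly for other channels.

A proper subset $I\subsetneq\{1,\dots,r\}$, possibly empty, determines a Levi subgroup $L\subset G$, whose simple roots are indexed by $I$, and a decomposition $\g=\uu^-\oplus\lv\oplus\uu^+$. Let $\Phi_I$ be the set of roots of $\uu^+$, and put $\omega:=\sum_{i\notin I}\omega_i$. Then $L$ is the stabilizer of the line $\C v_\omega$. The $L$-module $V^I_\lambda$ generated by $v_\lambda$ is irreducible, and it is the top eigenspace of $\omega$ on $V_\lambda$. The projection $\Pi$ onto it satisfies
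\begin{equation}\label{eq:Pi}
\uu^+\Pi=0,\qquad \Pi\,\uu^-=0,\qquad [\lv,\Pi]=0 .
\end{equation}
Its orthogonal complement is spanned by the vectors $E_{-\gamma_1}\cdots E_{-\gamma_s}\xi$ with $s\geq1$, $\gamma_j\in\Phi_I$ and $\xi\in V_\lambda^I$. For these facts, and for the Bruhat and Iwasawa decompositions, see~\cite{Knapp}.

\subsection{The Cartan channels and their complements}\label{sec:channels}

Schur's lemma gives $P_{\lambda+\alpha}=d_{\lambda+\alpha}\int\pr{gv_\lambda}\otimes\pr{gv_\alpha}\,dg$. Define
\begin{equation}\label{eq:Gamma}
\Gamma_{\lambda,\alpha}(\sigma):=d_\lambda\int_G\ip{gv_\lambda}{\sigma\,gv_\lambda}\,\pr{gv_\alpha}\,dg ,
\end{equation}
and let $A_\psi w:=P_{\lambda+\alpha}(\psi\otimes w)$. Up to the common factor $d_\lambda/d_{\lambda+\alpha}$, the outputs $\Lambda_{\lambda,\alpha}(\psi)$ and $\Gamma_{\lambda,\alpha}(\psi)$ are $A_\psi A_\psi^\dagger$ and $A_\psi^\dagger A_\psi$. Hence
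\begin{equation}\label{eq:same}
S\big(\Lambda_{\lambda,\alpha}(\psi)\big)=S\big(\Gamma_{\lambda,\alpha}(\psi)\big)
\end{equation}
for pure inputs. The transpose of $\Gamma_{\lambda,\alpha}(\sigma)$ is the output of the channel complementary to $\Lambda_{\lambda,\alpha}$, and \eqref{eq:Gamma} shows that this channel is entanglement breaking.

The same definitions apply to $L$ and its representations $V^I_\lambda$ and $V^I_\alpha$. We denote the resulting channels by $\Lambda^L_{\lambda,\alpha}$ and $\Gamma^L_{\lambda,\alpha}$. They depend only on the labels in $I$.

\subsection{Minimal output entropy}\label{sec:moe}

\begin{theorem}[Large labels]\label{thm:main}
For every $\lambda$ there is an $n$ with the following property. If $\alpha\neq0$ and every label of $\alpha$ is either $0$ or at least $n$, then
\[
S\big(\Lambda_{\lambda,\alpha}(\sigma)\big)\ \geq\ S\big(\Lambda_{\lambda,\alpha}(\sigma_0)\big)
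\]
for all density matrices $\sigma$ on $V_\lambda$, with equality exactly for the coherent states.
\end{theorem}

No relation between the sizes of the large labels is required. The vanishing labels can be replaced by any labels for which the problem is solved on the Levi subgroup.

\begin{theorem}[Induction from a Levi subgroup]\label{thm:levi}
Let $I\subsetneq\{1,\dots,r\}$, and let $\beta$ be a dominant weight whose labels vanish outside $I$. Suppose that coherent states minimize the output entropy of $\Lambda^L_{\lambda,\beta}$. Then there are $n$ and $c>0$ such that, whenever $\alpha_i=\beta_i$ for $i\in I$ and $\alpha_i\geq n$ for $i\notin I$,
\begin{equation}\label{eq:levi}
S\big(\Lambda_{\lambda,\alpha}(\psi)\big)\ \geq\ S\big(\Lambda_{\lambda,\alpha}(\sigma_0)\big)+c\dist(\psi)^2
\end{equation}
for all unit vectors $\psi\in V_\lambda$. For these $\alpha$, coherent states are the only minimizers among all density matrices.
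\end{theorem}

\begin{remark}[Checking the hypothesis]\label{rem:hyp}
The channel $\Gamma^L_{\lambda,\beta}$ is a tensor product over the connected components of $I$. Minimal output entropy is additive for entanglement-breaking channels~\cite{Shor}, so the hypothesis can be checked on each component. It holds on a component where $\beta$ or $\lambda$ vanishes, and on one that consists of a single node~\cite{LS14}. On a component of type $A$ it also holds if $\beta$ is the fundamental weight of an end node~\cite{Reuvers}, or if $\lambda$ and $\beta$ are multiples of the fundamental weight of the same end node~\cite{LS16}.
\end{remark}

\begin{corollary}[Finitely many exceptions]\label{cor:finite}
Fix $\lambda$, and suppose that the hypothesis of Theorem~\ref{thm:levi} holds for all proper $I$ and all $\beta$. Then coherent states are the only minimizers of the output entropy of $\Lambda_{\lambda,\alpha}$ for all but finitely many $\alpha$. This applies to every $\lambda$ when $G$ has rank two.
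\end{corollary}

\begin{corollary}[Capacity]\label{cor:capacity}
For the pairs $(\lambda,\alpha)$ in Theorems~\ref{thm:main} and~\ref{thm:levi}, the classical capacity of $\Lambda_{\lambda,\alpha}$ is $\log d_{\lambda+\alpha}-S\big(\Lambda_{\lambda,\alpha}(\sigma_0)\big)$.
\end{corollary}

\subsection{Wehrl inequalities on flag manifolds}\label{sec:wehrl}

Fix $I\subsetneq\{1,\dots,r\}$. For $\psi\in V_\lambda$ put
\begin{equation}\label{eq:F}
F_\psi(g):=\Pi g^{-1}\psi,\qquad q_\psi(g):=\|F_\psi(g)\|^2,\qquad d\nu:=\frac{d_\lambda}{\dim V_\lambda^I}\,dg .
\end{equation}
The function $q_\psi$ descends to the flag manifold $G/L$, and Schur's lemma gives
\begin{equation}\label{eq:isometry}
\int q_\psi\,d\nu=\|\psi\|^2 .
\end{equation}
For a unit vector $\psi$, define
\[
W_I(\psi):=-\int q_\psi\log q_\psi\,d\nu .
\]
If $V_\lambda^I$ is one-dimensional, for example if $I=\emptyset$, these are the usual Husimi function and Wehrl entropy.

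\begin{theorem}[Wehrl inequality on $G/L$]\label{thm:wehrl}
There is a constant $c>0$, depending on $\lambda$ and $I$, such that every unit vector $\psi\in V_\lambda$ satisfies
\begin{equation}\label{eq:wehrl}
W_I(\psi)\ \geq\ \sum_{\gamma\in\Phi_I}\frac{(\lambda,\gamma)}{(\lambda+\varrho,\gamma)}+c\dist(\psi)^2 .
\end{equation}
Moreover, for every $p>1$,
\begin{equation}\label{eq:moments}
\int q_\psi^{\,p}\,d\nu\ \leq\ \prod_{\gamma\in\Phi_I}\frac{(\lambda+\varrho,\gamma)}{(p\lambda+\varrho,\gamma)} .
\end{equation}
Coherent states give equality in both inequalities, and no other state gives equality in \eqref{eq:moments}.
\end{theorem}

\begin{remark}[Relation to the scalar inequality]\label{rem:chain}
Write $W^L_\emptyset$ for the usual Wehrl entropy of $L$ on $V_\lambda^I$. The chain rule for entropy reads
\[
W_\emptyset(\psi)=W_I(\psi)+\int q_\psi\,W^L_\emptyset\big(F_\psi/\|F_\psi\|\big)\,d\nu .
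\]
By~\cite{Zhang}, coherent states minimize the left side and also the last term. This leaves the difference undecided. Theorem~\ref{thm:wehrl} shows that they minimize the difference too.
\end{remark}

\begin{example}
Let $G=SU(d)$ and $V_\lambda=\wedge^N\C^d$, and let $I$ omit only the node $k\leq N$. Then $G/L$ is the Grassmannian of $k$-planes in $\C^d$, and $q_\psi(E)$ is the probability that the $k$ orbitals spanning $E$ are all occupied. The theorem says that Slater determinants minimize the entropy of this function and maximize its moments of order $p>1$.
\end{example}

\subsection{Open problems}\label{sec:open}

\begin{enumerate}[leftmargin=*]
\item \emph{Small labels.} Does \eqref{eq:question} hold for all $\lambda$ and $\alpha$? By Corollary~\ref{cor:finite}, if it holds for the proper Levi subgroups, then only finitely many $\alpha$ remain for each $\lambda$.
\item \emph{The threshold.} How does the $n$ produced by our argument grow with $\lambda$? The proof says nothing about the regime in which $\lambda$ and $\alpha$ are large and comparable.
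\item \emph{Other concave functions.} Do coherent states minimize $\int f(q_\psi)\,d\nu$ for every concave $f$ when $\dim V_\lambda^I>1$?
\end{enumerate}

\section{Proofs}\label{sec:proof}

\subsection{Strategy}\label{sec:strategy}

The \emph{moment map} of a unit vector $\psi$ is the Hermitian element $\mu(\psi)$ defined by $(\mu(\psi),X)=\ip{\psi}{X\psi}$. We call $\psi$ \emph{aligned} if $\mu(\psi)$ lies in $\h$ and is dominant. Every $G$-orbit contains an aligned vector. We measure the distance to $v$ by
\[
\eps(\psi)^2:=1-|\ip{v}{\psi}|^2\ \geq\ \dist(\psi)^2 .
\]
The proof has four steps.
\begin{enumerate}[leftmargin=*]
\item \emph{Second variation.} At a minimizer of $W_I$, the mean square of the moment maps of the vectors $F_\psi(g)/\|F_\psi(g)\|$ is at most $|\mu(\psi)|^2$ (Section~\ref{sec:second}).
\item \emph{Triangularity.} After a unitary change of frame in each fibre, the map $\psi\mapsto F_\psi(g)$ can only raise weights. On average it raises them strictly, unless $\psi$ is a multiple of $v$ (Section~\ref{sec:weights}).
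\item \emph{The classical inequality.} The first two steps contradict each other, with a margin of order $\eps^2$, unless $\psi$ is coherent. The margin produces the remainder in Theorem~\ref{thm:wehrl} (Section~\ref{sec:wehrlproof}).
\item \emph{Finite $\alpha$.} The logarithm of the coherent-state output converges to its classical counterpart (Section~\ref{sec:log}). Convexity of relative entropy then transfers the inequality to the channel, with a loss of $o(1)\,\eps^2$ (Section~\ref{sec:assembly}).
\end{enumerate}
Constants may depend on $G$, $\lambda$, $I$ and $\beta$. They never depend on $\psi$ or on the large labels.

\subsection{The second variation}\label{sec:second}

Extend $-W_I$ from the unit sphere to $V_\lambda\setminus\{0\}$ by
\[
\mathcal F(\psi):=\int q_\psi\log q_\psi\,d\nu-\|\psi\|^2\log\|\psi\|^2 .
\]
By \eqref{eq:isometry}, it has the invariance property
\begin{equation}\label{eq:hom}
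\mathcal E(zg\psi)=|z|^2\mathcal E(\psi)\qquad(z\in\C\setminus\{0\},\ g\in G).
\end{equation}

\begin{lemma}\label{lem:regular}
The integrals $\int(\log q_\psi)^2\,dg$ are bounded uniformly over unit vectors $\psi$. The function $\mathcal F$ is $C^2$, and its first two derivatives may be taken under the integral sign.
\end{lemma}

\begin{proof}
For a unit vector $\psi_0$, the function $q_{\psi_0}$ is real analytic on the connected group $G$ and not identically zero. So at each $g_0$ there are local coordinates and a $k\geq0$ with $\partial_1^kq_{\psi_0}(g_0)\neq0$. This derivative stays bounded away from zero for $(\psi,g)$ near $(\psi_0,g_0)$. A real function with $|f^{(k)}|\geq1$ on an interval, $k\geq1$, has $|\{|f|\leq t\}|\leq C_kt^{1/k}$~\cite[\S2]{CCW}. By Fubini's theorem and compactness there are therefore $C,a>0$ such that $\{q_\psi\leq t\}$ has measure at most $Ct^a$, for all unit $\psi$ and $0<t\leq1$. This proves the first claim.

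The function $\xi\mapsto\|\xi\|^2\log\|\xi\|^2$ is $C^1$, and smooth away from $0$. Its second derivatives are $O(1+|\log\|\xi\||)$, and its gradient is absolutely continuous along lines. The formal second derivatives of $\mathcal F$ thus have uniformly integrable integrands, locally in $\psi$. They are continuous by Vitali's theorem, and Fubini's theorem identifies them with the true derivatives.
\end{proof}

For a real $C^2$ function $\mathcal E$ on $V_\lambda\setminus\{0\}$, put
\[
\DD\mathcal E(\psi):=\operatorname{Re}\sum_i\partial_z^2\,\mathcal E(\psi+zX_i\psi)\Big|_{z=0},
\]
where $\partial_z=\frac12(\partial_x-i\partial_y)$ and $z=x+iy$.

\begin{lemma}\label{lem:max}
If $\mathcal E$ satisfies \eqref{eq:hom} and $\psi$ maximizes it on the unit sphere, then $\DD\mathcal E(\psi)\leq0$.
\end{lemma}

\begin{proof}
The function $\mathcal N:=\mathcal E-\mathcal E(\psi)\|\cdot\|^2$ is nonpositive and vanishes at $\psi$. So its gradient at $\psi$ is zero and its Hessian is nonpositive. For Hermitian $X$, it vanishes along the curve $e^{iyX}\psi$, so the Hessian vanishes in the direction $iX\psi$. Hence, for $\mathcal N(\psi+zX\psi)$ at $z=0$,
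\[
4\operatorname{Re}\partial_z^2\mathcal N=\partial_x^2\mathcal N-\partial_y^2\mathcal N=\partial_x^2\mathcal N\leq0 .
\]
The term $\|\psi+zX\psi\|^2$ does not contribute to $\partial_z^2$.
\end{proof}

Let $(Y_j)$ be an orthonormal Hermitian basis of $\lv$ that contains a basis of $\h$.

\begin{lemma}\label{lem:casimir}
At every point of $G$,
\[
\sum_i\ip{F_\psi}{F_{X_i\psi}}^2=\sum_j\ip{F_\psi}{Y_jF_\psi}^2 .
\]
\end{lemma}

\begin{proof}
The tensor $\Omega:=\sum_iX_i\otimes X_i$ is invariant under $G$, so the left side equals $\sum_i\ip{F_\psi(g)}{\Pi X_ig^{-1}\psi}^2$. Now
\[
\Omega=\sum_jY_j\otimes Y_j+\sum_{\gamma\in\Phi_I}\big(E_\gamma\otimes E_{-\gamma}+E_{-\gamma}\otimes E_\gamma\big).
\]
By \eqref{eq:Pi}, every term of the second sum contributes zero, and $\Pi Y_j=Y_j\Pi$.
\end{proof}

Since $\partial_zq_{\psi+z\phi}=\ip{F_\psi}{F_\phi}$ at $z=0$ and $\partial_z^2q_{\psi+z\phi}=0$, Lemmas~\ref{lem:regular} and~\ref{lem:casimir} give, for unit $\psi$,
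\begin{equation}\label{eq:DF}
\DD\mathcal F(\psi)=\int\frac1{q_\psi}\sum_j\ip{F_\psi}{Y_jF_\psi}^2\,d\nu-|\mu(\psi)|^2 .
\end{equation}

To obtain a remainder, we shall perturb $\mathcal F$ by
\[
\mathcal P(\psi):=\|\psi\|^{-2}\,\big\langle\psi\otimes\psi,(|\lambda|^2-\Omega)\,\psi\otimes\psi\big\rangle .
\]
This function satisfies \eqref{eq:hom}, and equals $|\lambda|^2-|\mu(\psi)|^2$ on the unit sphere.

\begin{lemma}\label{lem:P}
There are $\kappa,C>0$ such that, for aligned unit vectors,
\[
\mathcal P(\psi)\geq\kappa\,\eps(\psi)^2,\qquad|\DD\mathcal P(\psi)|\leq C\eps(\psi)^2 .
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu(\psi)$. For dominant $Y$, the top eigenvalue of $Y$ on $V_\lambda$ is $(\lambda,Y)$, so $(\lambda-\mu,Y)\geq0$. For $Y=\lambda$ the top eigenspace is $\C v$, since all weights have norm at most $|\lambda|$. If $\kappa$ is the gap below it, then $(\lambda-\mu,\lambda)\geq\kappa\eps^2$. The first bound follows from
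\[
\mathcal P(\psi)=(\lambda-\mu,\lambda)+(\lambda-\mu,\mu).
\]

For the second, put $\mu_i=\ip{\psi}{X_i\psi}$ and $\phi_i=(X_i-\mu_i)\psi$, so that $\psi+zX_i\psi=(1+z\mu_i)\psi+z\phi_i$. Differentiating twice in $z$ gives
\[
\DD\mathcal P(\psi)=2\operatorname{Re}\Big\langle(|\lambda|^2-\Omega)\,\psi\otimes\psi,\ \sum_i\phi_i\otimes\phi_i\Big\rangle .
\]
Here $\sum_i\phi_i\otimes\phi_i=(\Omega-\mu\otimes\one-\one\otimes\mu+|\mu|^2)\,\psi\otimes\psi$. Both vectors in the inner product are smooth in $\psi$ and vanish on the unit multiples of $v$, where $\mu=\lambda$ and $\Omega\,v\otimes v=|\lambda|^2v\otimes v$. So both are $O(\eps)$.
\end{proof}

\subsection{Weights in the fibres}\label{sec:weights}

Let $B$ be the Borel subgroup of $G_\C$ defined by the positive roots. For almost every $g\in G$, the element $g^{-1}$ lies in the open Bruhat cell, so that $g^{-1}=u\,l\,b'$ with $u\in\exp\uu^-$, $b'\in B$, and $l$ in the lower unipotent subgroup of $L_\C$. The Iwasawa decomposition of $L_\C$ gives $l=k\,b''$ with $k\in L$ and $b''\in B$. Thus
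\[
g^{-1}=u(g)\,k(g)\,b(g),\qquad u(g)\in\exp\uu^-,\quad k(g)\in L,\quad b(g)\in B,
\]
with factors that are continuous on an open set of full measure. By \eqref{eq:Pi},
\begin{equation}\label{eq:tF}
\tF_\psi(g):=k(g)^{-1}F_\psi(g)=\Pi\,b(g)\,\psi .
\end{equation}
In particular, $F_v(g)$ is a multiple of $k(g)v$, which is a coherent state for $L$.

For dominant $Y\in\h$, let $P_t$ be the spectral projection of $Y$ on $V_\lambda$ for the interval $(-\infty,t)$. The group $B$ preserves $\ker P_t$, and $\Pi$ commutes with $P_t$. Hence
\begin{equation}\label{eq:triangular}
P_t\phi=0\quad\Longrightarrow\quad P_t\tF_\phi=0 .
\end{equation}
Define a nonnegative quadratic form on $V_\lambda$ by
\begin{equation}\label{eq:R}
R_Y(\psi):=\int_\R dt\int\big\|(\one-P_t)\tF_{P_t\psi}\big\|^2\,d\nu .
\end{equation}
The integrand vanishes when $t$ is outside the convex hull of the spectrum of $Y$.

\begin{lemma}[Weights move up]\label{lem:up}
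For dominant $Y$,
\[
\int\ip{\tF_\psi}{Y\tF_\psi}\,d\nu-\ip{\psi}{Y\psi}=R_Y(\psi).
\]
\end{lemma}

\begin{proof}
With $y=(\lambda,Y)$ we have $Y=y-\int_{-\infty}^yP_t\,dt$. By \eqref{eq:isometry}, the left side is therefore
\[
\int_{-\infty}^y\Big(\|P_t\psi\|^2-\int\|P_t\tF_\psi\|^2\,d\nu\Big)dt .
\]
By \eqref{eq:triangular}, $P_t\tF_\psi=P_t\tF_{P_t\psi}$. By \eqref{eq:isometry} again, $\|P_t\psi\|^2=\int\|\tF_{P_t\psi}\|^2d\nu$. Subtracting gives \eqref{eq:R}.
\end{proof}

To find the kernel of $R_\lambda$, let $\A\subseteq\B(V_\lambda)$ be the complex span of the projections $g\Pi g^{-1}$. It is stable under conjugation by $G$, and hence under commutators with $\g$.

\begin{lemma}\label{lem:A}
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=*]
\item $\Pi E_{\gamma_1}\cdots E_{\gamma_s}\in\A$ for all $\gamma_1,\dots,\gamma_s\in\Phi_I$.
\item $\g\,\xi\subseteq\A\,\xi$ for every $\xi\in V_\lambda^I$.
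\end{enumerate}
\end{lemma}

\begin{proof}
Since $\uu^+\Pi=0$, the operator in (a) is the iterated commutator $[\cdots[\Pi,E_{\gamma_1}],\dots,E_{\gamma_s}]$.

For (b), let $E\in\uu^+$ and $E'\in\uu^-$. By \eqref{eq:Pi},
\[
E\xi=0,\qquad E'\xi=[E',\Pi]\,\xi,\qquad [E,E']_\lv\,\xi=[\Pi E,E']\,\xi,
\]
where the subscript denotes the component in $\lv$. It remains to show that the elements $[E,E']_\lv$ span $\lv$. If $Z\in\lv$ is orthogonal to all of them, then $([Z,E],E')=-(E,[Z,E'])=0$ for all $E$ and $E'$. As the form pairs $\uu^+$ with $\uu^-$ nondegenerately, $Z$ commutes with both. The elements of $\lv$ with this property form an ideal of $\g$. It is a proper ideal, because $\uu^+\neq0$, and it vanishes because $\g$ is simple.
\end{proof}

\begin{lemma}[Strictness]\label{lem:strict}
The kernel of $R_\lambda$ is $\C v$. Consequently there is a $c_0>0$ with $R_\lambda(\psi)\geq c_0\,\eps(\psi)^2$ for all unit vectors $\psi$.
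\end{lemma}

\begin{proof}
Clearly $R_\lambda(v)=0$. For $w\in\R$, let $V_{=w}$ be the eigenspace of $Y=\lambda$ with eigenvalue $w$, and let $V_{\leq w}$ be the sum of the eigenspaces up to $w$.

Suppose that $\psi\neq0$ and $R_\lambda(\psi)=0$. Let $w$ be the smallest eigenvalue for which $\psi$ has a nonzero component $\chi\in V_{=w}$. We must show that $w=|\lambda|^2$. For $t$ slightly larger than $w$ we have $P_t\psi=\chi$, so that $(\one-P_t)\tF_\chi=0$ almost everywhere. If $\phi\perp V_{\leq w}$, then $P_t\tF_\phi=0$ by \eqref{eq:triangular}, and therefore
\[
\ip{\phi}{g\Pi g^{-1}\chi}=\ip{\tF_\phi(g)}{\tF_\chi(g)}=0 .
\]
By continuity the left side vanishes for all $g$. So the space
\[
K:=\{\chi\in V_{=w}:\ \A\chi\subseteq V_{\leq w}\}
\]
is nonzero.

If $Z\in\g$ commutes with $\lambda$, then $AZ\chi=ZA\chi-[Z,A]\chi$ shows that $Z$ preserves $K$. Hence $K$ contains a vector $\chi\neq0$ that is annihilated by all $E_\gamma$ with $\gamma>0$ and $(\gamma,\lambda)=0$.

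We claim that $\Pi E_{\gamma_1}\cdots E_{\gamma_s}\chi=0$ whenever $s\geq1$ and all $\gamma_j\in\Phi_I$. If some $(\gamma_j,\lambda)$ is positive, this vector lies in an eigenspace above $w$, and also in $V_{\leq w}$ by Lemma~\ref{lem:A}(a). Otherwise $E_{\gamma_s}\chi=0$. This proves the claim, and by the description of $(V_\lambda^I)^\perp$ in Section~\ref{sec:notation} it follows that $\chi\in V_\lambda^I$.

Lemma~\ref{lem:A}(b) now gives $\g\chi\subseteq V_{\leq w}$, so that $E_\gamma\chi=0$ also when $(\gamma,\lambda)>0$. Thus $\chi$ is a highest weight vector, and $w=|\lambda|^2$. The last assertion holds because $R_\lambda$ is a nonnegative quadratic form on a finite-dimensional space.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wehrl}}\label{sec:wehrlproof}

\begin{proof}[The value for coherent states]
For a positive integer $p$, realize $V_{p\lambda}$ in $V_\lambda^{\otimes p}$. The projection onto its top $\omega$-eigenspace is the restriction of $\Pi^{\otimes p}$. So Schur's lemma and Weyl's dimension formula give
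\[
\int q_v^{\,p}\,dg=\frac{\dim V^I_{p\lambda}}{d_{p\lambda}}=\prod_{\gamma\in\Phi_I}\frac{(\varrho,\gamma)}{(p\lambda+\varrho,\gamma)} .
\]
These are the moments of $\prod_\gamma u_\gamma^{(\lambda,\gamma)/(\varrho,\gamma)}$, for independent uniform variables $u_\gamma$ on $[0,1]$. A distribution on $[0,1]$ is determined by its moments, so the formula holds for all real $p>0$. It gives equality in \eqref{eq:moments} for $\psi=v$. Differentiating at $p=1$ shows that $W_I(v)$ is the sum in \eqref{eq:wehrl}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:wehrl}]
Let $\psi$ be an aligned unit vector, and abbreviate $q=q_\psi$, $\mu=\mu(\psi)$ and $\eps=\eps(\psi)$. Define $m(g)\in\h$, almost everywhere, by
\[
(m(g),Y)=\ip{\tF_\psi(g)}{Y\tF_\psi(g)}/q(g)\qquad(Y\in\h).
\]
The sum $\sum_j\ip{\xi}{Y_j\xi}^2$ is invariant under $L$. Replacing $F_\psi$ by $\tF_\psi$ and keeping only the $Y_j$ in $\h$, we get
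\begin{equation}\label{eq:m}
\sum_j\ip{F_\psi}{Y_jF_\psi}^2\ \geq\ q^2|m|^2 .
\end{equation}
Put $Z:=\int q\,m\,d\nu-\mu$. Since $q\,d\nu$ is a probability measure, \eqref{eq:DF}, \eqref{eq:m} and Jensen's inequality give
\begin{equation}\label{eq:Z}
\DD\mathcal F(\psi)\ \geq\ |\mu+Z|^2-|\mu|^2=2(Z,\mu)+|Z|^2 .
\end{equation}
By Lemmas~\ref{lem:up} and~\ref{lem:strict},
\[
(Z,Y)\geq0\ \text{ for all dominant }Y,\qquad(Z,\lambda)\geq c_0\eps^2 .
\]

The element $\mu$ is dominant and tends to $\lambda$ as $\eps\to0$. So there is an $\eps_0>0$ such that $\mu-\lambda/2$ is dominant whenever $\eps\leq\eps_0$. In that case $2(Z,\mu)\geq(Z,\lambda)\geq c_0\eps^2$. If instead $\eps\geq\eps_0$, we use $(Z,\mu)\geq0$ and
\[
|Z|^2\geq\frac{(Z,\lambda)^2}{|\lambda|^2}\geq\frac{c_0^2\eps_0^2}{|\lambda|^2}\,\eps^2 .
\]
Hence there is a $c_1>0$ such that $\DD\mathcal F(\psi)\geq c_1\eps^2$ for all aligned unit vectors.

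Take $C$ from Lemma~\ref{lem:P} and put $a:=c_1/(2C)$. The function $\mathcal F+a\mathcal P$ has an aligned maximizer $\psi$ on the unit sphere. By Lemma~\ref{lem:max},
\[
0\ \geq\ \DD\mathcal F(\psi)+a\,\DD\mathcal P(\psi)\ \geq\ \tfrac12c_1\,\eps(\psi)^2 .
\]
So this maximizer is a multiple of $v$, where $\mathcal P$ vanishes. Therefore $W_I(\psi)\geq W_I(v)+a\mathcal P(\psi)$ for all unit vectors. With $c_2:=a\kappa$, Lemma~\ref{lem:P} gives
\begin{equation}\label{eq:stable}
W_I(\psi)\ \geq\ W_I(v)+c_2\,\eps(\psi)^2\qquad\text{for aligned }\psi .
\end{equation}
This implies \eqref{eq:wehrl}, because $W_I$ and $\dist$ are invariant under $G$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:moments}]
The function $\mathcal E(\psi)=(\int q_\psi^p\,d\nu)^{1/p}$ is $C^2$ and satisfies \eqref{eq:hom}. Let $\psi$ be any aligned maximizer on the unit sphere. Keep the notation $q$, $\mu$, $m$, and put $M=\int q^p\,d\nu$. The first variation and H\"older's inequality give, for all $\phi\in V_\lambda$,
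\begin{equation}\label{eq:EL}
\int q^{p-1}\ip{F_\psi}{F_\phi}\,d\nu=M\ip{\psi}{\phi},\qquad\int q^{p-1}q_\phi\,d\nu\leq M\|\phi\|^2 .
\end{equation}
Now put $Z:=M^{-1}\int q^pm\,d\nu-\mu$. The first relation in \eqref{eq:EL}, Lemma~\ref{lem:casimir} and \eqref{eq:m} yield
\[
\frac{\DD\mathcal E(\psi)}{(p-1)M^{1/p}}=\frac1M\int q^{p-2}\sum_j\ip{F_\psi}{Y_jF_\psi}^2d\nu-|\mu|^2\ \geq\ 2(Z,\mu)+|Z|^2 .
\]
Repeat the proof of Lemma~\ref{lem:up} with the measure $M^{-1}q^{p-1}d\nu$, using the second relation in \eqref{eq:EL} for $\phi=P_t\psi$. For dominant $Y$ this gives
\begin{equation}\label{eq:Zp}
(Z,Y)\ \geq\ \frac1M\int_\R dt\int q^{p-1}\big\|(\one-P_t)\tF_{P_t\psi}\big\|^2d\nu\ \geq\ 0 .
\end{equation}
In particular $(Z,\mu)\geq0$, so Lemma~\ref{lem:max} forces $Z=0$. Since $q>0$ almost everywhere, \eqref{eq:Zp} with $Y=\lambda$ shows that $R_\lambda(\psi)=0$. By Lemma~\ref{lem:strict}, $\psi$ is a multiple of $v$.
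\end{proof}

\subsection{The logarithm of the coherent-state output}\label{sec:log}

From now on $I$ and $\beta$ are as in Theorem~\ref{thm:levi}, and $\alpha=\beta+\alpha'$, where the labels of $\alpha'$ vanish on $I$. All limits are taken as $n(\alpha):=\min_{i\notin I}\alpha_i\to\infty$.

Let $U:=V_\beta^I$, a space that does not depend on $\alpha'$, and realize $V_\alpha$ in $V_\beta\otimes V_{\alpha'}$. The group $L$ acts on $v_{\alpha'}$ by phases, so
\[
J_g:U\to V_\alpha,\qquad J_g\xi:=g\xi\otimes gv_{\alpha'},
\]
is a well-defined isometry. Put
\[
\tau_\psi(g):=\Gamma^L_{\lambda,\beta}\big(\pr{F_\psi(g)}\big)\in\B(U).
\]
This positive operator has trace $q_\psi(g)$ and does not depend on $\alpha'$. In \eqref{eq:Gamma}, replace $g$ by $gk$ and integrate over $k\in L$. Since $\ip{gkv}{\psi}=\ip{kv}{F_\psi(g)}$, the result is
\begin{equation}\label{eq:factor}
\rho_\psi:=\Gamma_{\lambda,\alpha}(\psi)=\int J_g\,\tau_\psi(g)\,J_g^\dagger\,d\nu .
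\end{equation}

For nonzero $\xi\in V_\lambda^I$ and $\zeta\in U$, the functions $\ip{kv}{\xi}$ and $\ip{kv_\beta}{\zeta}$ are nonzero and real analytic on the connected group $L$. So their product does not vanish identically, and $\Gamma^L_{\lambda,\beta}(\pr\xi)$ is positive definite. By compactness there is a $c_3>0$ with
\begin{equation}\label{eq:taubounds}
c_3\,q_\psi\,\one\ \leq\ \tau_\psi\ \leq\ q_\psi\,\one .
\end{equation}
In particular $\rho_v$ is positive definite, and $\log\tau_v$ is integrable by Lemma~\ref{lem:regular}.

For integrable $\tau:G\to\B(U)$, define
\[
\mathcal T_\alpha(\tau):=\frac{d_\alpha}{\dim U}\int J_g\,\tau(g)\,J_g^\dagger\,dg .
\]
This map is positive, and it is unital by Schur's lemma. The next two lemmas are variants of standard facts about the classical limit~\cite{Berezin,Lieb73,Simon}. We prove them because we need matrix-valued functions, an unbounded logarithm, and uniformity in the ratios of the large labels.

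\begin{lemma}\label{lem:berezin}
If $\tau$ is continuous and $\tau(gk)=k^{-1}\tau(g)k$ for $k\in L$, then $J_g^\dagger\,\mathcal T_\alpha(\tau)J_g\to\tau(g)$ uniformly in $g$.
\end{lemma}

\begin{proof}
For a dominant weight $\theta$ put $f_\theta(h):=|\ip{v_\theta}{hv_\theta}|^2$, and let $N(h)$ be the compression to $U$ of the action of $h$ on $V_\beta$. Since $\mathcal T_\alpha$ is unital,
\begin{equation}\label{eq:berezin}
J_g^\dagger\,\mathcal T_\alpha(\tau)J_g-\tau(g)=\frac{d_\alpha}{\dim U}\int f_{\alpha'}(h)\,N(h)\big[\tau(gh)N(h)^\dagger-N(h)^\dagger\tau(g)\big]\,dh .
\end{equation}
The bracket is continuous on $G\times G$, independent of $\alpha'$, and zero for $h\in L$. Moreover $\|N(h)\|\leq1$ and $d_\alpha\leq d_\beta\,d_{\alpha'}$. It therefore suffices to show that the probability measures $d_{\alpha'}f_{\alpha'}(h)\,dh$ concentrate on $L$.

The continuous function $f_\omega$ is at most $1$, with equality exactly on $L$. Since $f_{\alpha'}f_\omega=f_{\alpha'+\omega}$, Weyl's formula gives
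\[
d_{\alpha'}\int f_{\alpha'}f_\omega\,dh=\frac{d_{\alpha'}}{d_{\alpha'+\omega}}=\prod_{\gamma\in\Phi_I}\Big(1+\frac{(\omega,\gamma)}{(\alpha'+\varrho,\gamma)}\Big)^{-1}\ \geq\ \Big(1+\frac1{n(\alpha)}\Big)^{-|\Phi_I|}.
\]
The right side tends to $1$, which proves the concentration.
\end{proof}

\begin{lemma}\label{lem:log}
Let $\ell_\alpha(g):=J_g^\dagger\big(\log\mathcal T_\alpha(\tau_v)\big)J_g$. Then $\int\|\ell_\alpha-\log\tau_v\|_1\,dg\to0$.
\end{lemma}

\begin{proof}
We use that the logarithm is operator monotone, and Jensen's inequality $\Theta(\log A)\leq\log\Theta(A)$ for unital completely positive maps $\Theta$ and $A>0$~\cite{Carlen}. For $\eta>0$ they give
\[
\ell_\alpha(g)\ \leq\ M_\alpha(g):=\log\big(J_g^\dagger\,\mathcal T_\alpha(\tau_v)J_g+\eta\big).
\]
By Lemma~\ref{lem:berezin}, $M_\alpha\to\log(\tau_v+\eta)$ uniformly.

Next apply Jensen's inequality to $\Theta=\mathcal T_\alpha$, first with $\tau_v+\eta'$ in place of $\tau_v$ and then letting $\eta'\to0$. Together with Schur's lemma, this gives
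\[
\int\Tr\ell_\alpha\,dg=\frac{\dim U}{d_\alpha}\Tr\log\mathcal T_\alpha(\tau_v)\ \geq\ \frac{\dim U}{d_\alpha}\Tr\mathcal T_\alpha(\log\tau_v)=\int\Tr\log\tau_v\,dg .
\]
Hence
\[
\int\|M_\alpha-\ell_\alpha\|_1\,dg=\int\Tr(M_\alpha-\ell_\alpha)\,dg\ \leq\ \int\Tr(M_\alpha-\log\tau_v)\,dg .
\]
The triangle inequality now yields
\[
\limsup\int\|\ell_\alpha-\log\tau_v\|_1\,dg\ \leq\ 2\int\Tr\big(\log(\tau_v+\eta)-\log\tau_v\big)\,dg .
\]
The right side tends to zero with $\eta$, by dominated convergence.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:levi}}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
By covariance and \eqref{eq:same}, it is enough to bound $S(\rho_\psi)$ for aligned unit vectors $\psi$. We compare it with
\[
S_\infty(\psi):=-\int\Tr\big(\tau_\psi\log\tau_\psi\big)\,d\nu=W_I(\psi)+\int q_\psi\,S(\tau_\psi/q_\psi)\,d\nu .
\]
By hypothesis, and by \eqref{eq:same} for $L$, the entropy $S(\tau_\psi/q_\psi)$ is at least its value for a coherent state of $L$. For $\psi=v$ it has this value almost everywhere, by \eqref{eq:tF}. So \eqref{eq:stable} gives
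\begin{equation}\label{eq:Sinfty}
S_\infty(\psi)-S_\infty(v)\ \geq\ c_2\,\eps(\psi)^2 .
\end{equation}

Define Hermitian operators $H_\alpha$ and $H_\infty$ on $V_\lambda$ by
\[
\ip{\psi}{H_\alpha\psi}=\int\Tr(\tau_\psi\,\ell_\alpha)\,d\nu,\qquad\ip{\psi}{H_\infty\psi}=\int\Tr(\tau_\psi\log\tau_v)\,d\nu .
\]
By \eqref{eq:factor}, $\mathcal T_\alpha(\tau_v)$ is a positive multiple of $\rho_v$. So on unit vectors, $\ip{\psi}{H_\alpha\psi}$ equals $\Tr(\rho_\psi\log\rho_v)$ plus a constant. With $D(A\|B):=\Tr A(\log A-\log B)$, we therefore have the two identities
\begin{align}
S(\rho_\psi)-S(\rho_v)&=\ip{v}{H_\alpha v}-\ip{\psi}{H_\alpha\psi}-D(\rho_\psi\|\rho_v),\label{eq:id1}\\
S_\infty(\psi)-S_\infty(v)&=\ip{v}{H_\infty v}-\ip{\psi}{H_\infty\psi}-\int D(\tau_\psi\|\tau_v)\,d\nu .\label{eq:id2}
\end{align}
The relative entropy $D$ is jointly convex~\cite{Carlen}, homogeneous of degree one, and unchanged by isometries. Hence \eqref{eq:factor} implies
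\[
D(\rho_\psi\|\rho_v)\ \leq\ \int D(\tau_\psi\|\tau_v)\,d\nu .
\]
Subtracting \eqref{eq:id2} from \eqref{eq:id1}, and writing $\Delta_\alpha:=H_\alpha-H_\infty$, we obtain
\begin{equation}\label{eq:compare}
S(\rho_\psi)-S(\rho_v)\ \geq\ S_\infty(\psi)-S_\infty(v)+\ip{v}{\Delta_\alpha v}-\ip{\psi}{\Delta_\alpha\psi}.
\end{equation}

The state $\sigma_0$ is invariant under $T$, so $\tau_v$ and $\ell_\alpha$ are invariant under left translation by $T$. Thus $\Delta_\alpha$ commutes with $T$, and $v$, which spans a weight space, is an eigenvector. The difference of expectations in \eqref{eq:compare} therefore has no term linear in $\eps$, and its modulus is at most $2\|\Delta_\alpha\|\,\eps(\psi)^2$. With \eqref{eq:Sinfty}, this gives
\[
S(\rho_\psi)-S(\rho_v)\ \geq\ \big(c_2-2\|\Delta_\alpha\|\big)\,\eps(\psi)^2 .
\]
Finally, $0\leq\tau_\psi\leq\one$ for unit vectors, so that
\[
\|\Delta_\alpha\|\ \leq\ \int\|\ell_\alpha-\log\tau_v\|_1\,d\nu\ \longrightarrow\ 0
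\]
by Lemma~\ref{lem:log}. Choose $n$ such that $\|\Delta_\alpha\|\leq c_2/4$ whenever $n(\alpha)\geq n$. Then \eqref{eq:levi} holds with $c=c_2/2$.

For mixed states the bound \eqref{eq:question} follows from the concavity of $S$. If $\sigma$ attains it, strict concavity shows that its eigenvectors with nonzero eigenvalue are all coherent and all have the same output. But
\[
\ip{gv_{\lambda+\alpha}}{\Lambda_{\lambda,\alpha}(\psi)\,gv_{\lambda+\alpha}}=\frac{d_\lambda}{d_{\lambda+\alpha}}\,|\ip{gv}{\psi}|^2 ,
\]
so different coherent states have different outputs. Hence $\sigma$ has rank one and is coherent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\beta=0$ the channel $\Lambda^L_{\lambda,\beta}$ is the identity, and the hypothesis of Theorem~\ref{thm:levi} holds. Apply that theorem to each of the finitely many proper subsets $I$, and take the largest of the thresholds.
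\end{proof}

\subsection{The corollaries}\label{sec:corproofs}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Suppose that there are infinitely many exceptional $\alpha$. They contain a sequence of distinct weights along which each label is either constant or tends to infinity. The set $I$ of constant labels is proper, and Theorem~\ref{thm:levi} gives a contradiction. In rank two, a proper subset $I$ is empty or a single node, so the hypothesis holds by Remark~\ref{rem:hyp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:capacity}]
The channel $\Lambda_{\lambda,\alpha}$ has an entanglement-breaking complement, so its minimal output entropy is additive over tensor powers~\cite{Shor,KMNR}. Its $k$-th tensor power is covariant under $G^k$, which acts irreducibly on the input and on the output. The Holevo capacity of this power is therefore $k\log d_{\lambda+\alpha}$ minus its minimal output entropy~\cite{Holevo}, that is,
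\[
k\big(\log d_{\lambda+\alpha}-S(\Lambda_{\lambda,\alpha}(\sigma_0))\big).
\]
Dividing by $k$ and letting $k\to\infty$ gives the classical capacity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aschieri} T.~Aschieri, thesis (2025); cited after~\cite{Reuvers}.

\bibitem{Berezin} F.~A. Berezin, Covariant and contravariant symbols of operators, \emph{Math. USSR Izv.} \textbf{6} (1972), 1117--1151.

\bibitem{CCW} A.~Carbery, M.~Christ and J.~Wright, Multidimensional van der Corput and sublevel set estimates, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 981--1015.

\bibitem{Carlen} E.~A. Carlen, Trace inequalities and quantum entropy: an introductory course, \emph{Contemp. Math.} \textbf{529} (2010), 73--140.

\bibitem{FNT} R.~L. Frank, F.~Nicola and P.~Tilli, The generalized Wehrl entropy bound in quantitative form, arXiv:2307.14089.

\bibitem{GFOC} M.~\'A. Garc\'ia-Ferrero and J.~Ortega-Cerd\`a, Stability of the generalized Wehrl entropy and the local concentration of homogeneous polynomials, arXiv:2603.14568.

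\bibitem{Holevo} A.~S. Holevo, Additivity conjecture and covariant channels, \emph{Int. J. Quantum Inf.} \textbf{3} (2005), 41--47.

\bibitem{KMNR} C.~King, K.~Matsumoto, M.~Nathanson and M.~B. Ruskai, Properties of conjugate channels with applications to additivity and multiplicativity, \emph{Markov Process. Related Fields} \textbf{13} (2007), 391--423.

\bibitem{Knapp} A.~W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{LawsonSimons} H.~B. Lawson and J.~Simons, On stable currents and their application to global problems in real and complex geometry, \emph{Ann. of Math.} \textbf{98} (1973), 427--450.

\bibitem{Lieb73} E.~H. Lieb, The classical limit of quantum spin systems, \emph{Comm. Math. Phys.} \textbf{31} (1973), 327--340.

\bibitem{Lieb78} E.~H. Lieb, Proof of an entropy conjecture of Wehrl, \emph{Comm. Math. Phys.} \textbf{62} (1978), 35--41.

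\bibitem{LS14} E.~H. Lieb and J.~P. Solovej, Proof of an entropy conjecture for Bloch coherent spin states and its generalizations, \emph{Acta Math.} \textbf{212} (2014), 379--398.

\bibitem{LS16} E.~H. Lieb and J.~P. Solovej, Proof of the Wehrl-type entropy conjecture for symmetric $SU(N)$ coherent states, \emph{Comm. Math. Phys.} \textbf{348} (2016), 567--578.

\bibitem{NRT} F.~Nicola, F.~Riccardi and P.~Tilli, The Wehrl-type entropy conjecture for symmetric $SU(N)$ coherent states: cases of equality and stability, arXiv:2412.10940.

\bibitem{Reuvers} R.~Reuvers, Minimal output entropy for the channels that add or remove a box of a Young diagram, and a Pauli principle for every permutation symmetry, arXiv:2609.33498.

\bibitem{Shor} P.~W. Shor, Additivity of the classical capacity of entanglement-breaking quantum channels, \emph{J. Math. Phys.} \textbf{43} (2002), 4334--4340.

\bibitem{Simon} B.~Simon, The classical limit of quantum partition functions, \emph{Comm. Math. Phys.} \textbf{71} (1980), 247--276.

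\bibitem{Sugita} A.~Sugita, Proof of the generalized Lieb--Wehrl conjecture for integer indices larger than one, \emph{J. Phys. A} \textbf{35} (2002), L621--L626.

\bibitem{Wehrl} A.~Wehrl, On the relation between classical and quantum-mechanical entropy, \emph{Rep. Math. Phys.} \textbf{16} (1979), 353--358.

\bibitem{Zhang} Zhang, proof of the Wehrl entropy and moment bounds for compact connected semisimple Lie groups (2026); cited after the account in~\cite[\S1]{Reuvers}. The proofs above do not use this result.

\end{thebibliography}

\end{document}
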